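\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nh}{\hat{\mathbf n}}
\newcommand{\bs}{\boldsymbol\sigma}
\begin{document}
\title{OPTIMAL OPERATORS FOR THE FULL POLARIZATION STATE OF $N$ PHOTONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
From the Majorana zeros of an $(N+1)$-photon state we build an orthonormal and complete set of $N$-photon states. It defines an operator for the ratio of the two circular polarization amplitudes, in both modulus and phase, with mean error at most $[1+\frac14\ln(N+1)]/(N+2)$. We prove that every operator conserving the photon number has mean error at least $\frac14\ln(N+1)/(N+2)$, so the logarithm and its coefficient are exact. For operators which may change the photon number, the errors $(1+\epsilon_N)/(N+2)$ can be met for all $N$ at once if and only if $\sum_N\epsilon_N$ diverges. The Riemann--Silberstein operator of Fan and Liu has error above $0.1$ for every $N$. We also solve, to leading order, the problem of the most classical orthonormal basis of a large spin.
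\end{abstract}

\section{Introduction}

Because the Stokes operators do not commute, it is not obvious how to represent the polarization of light by an operator. Fan and Liu [1] proposed $e^{i\hat\Theta}=\sqrt{F/F^\dagger}$, where $F$ is a mode of the quantized Riemann--Silberstein vector, as a description of the ratio of the two circular polarizations. Another candidate is the phase-difference operator of Luis and S\'anchez-Soto [2]. As we shall see, neither distinguishes left-handed from right-handed light. Generalized measurements do much better [3,4], but they require auxiliary modes. In this paper we determine how well the whole polarization state can be described by an operator acting on the two polarization modes alone.

In classical optics a polarized beam is specified by a unit Jones vector $u=(\alpha,\beta)$ of left-handed and right-handed amplitudes. Up to a phase this is the point $\mathbf n(u)=\langle u|\bs|u\rangle$ of the Poincar\'e sphere, and $\beta/\alpha=(n_1+in_2)/(1+n_3)$. Let $a^\dagger,b^\dagger$ create left-handed and right-handed photons in one spatial mode. The state of $N$ photons with polarization $u$ is
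\begin{equation}
|u^N\rangle=\frac{(\alpha a^\dagger+\beta b^\dagger)^N}{\sqrt{N!}}|0,0\rangle .
\end{equation}
By a \emph{polarization operator} we mean a triple $\nh$ of commuting Hermitian operators on the two-mode Fock space $\mathcal F$ with $\nh^2=1$. It is equivalent to the single ratio operator $\hat Z=(\hat n_1+i\hat n_2)/(1+\hat n_3)$, with the value $\infty$ allowed. Any observable on $\mathcal F$, together with any rule for inferring a polarization from its outcome, gives such a triple by the spectral theorem. We judge it by the usual mean infidelity
\begin{equation}\label{err}
\mathcal E_N=\int du\,\langle u^N|\tfrac12\bigl(1-\mathbf n(u)\cdot\nh\bigr)|u^N\rangle ,
\end{equation}
where $du$ is the uniform probability measure. Massar and Popescu [3] showed that $\mathcal E_N\ge1/(N+2)$ even for generalized measurements, which can attain this value.

We prove two results. First, \emph{among polarization operators which conserve the photon number, and for every $N$,}
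\begin{equation}\label{main1}
\frac{\frac14\ln(N+1)}{N+2}\;\le\;\min\mathcal E_N\;\le\;\frac{1+\frac14\ln(N+1)}{N+2}.
\end{equation}
Second, let the photon number change, as it does in [1]. \emph{Given numbers $\epsilon_N\ge0$, a polarization operator with}
\begin{equation}\label{main2}
\mathcal E_N\le\frac{1+\epsilon_N}{N+2}\quad\text{for all }N
\end{equation}
\emph{exists if and only if $\sum_N\epsilon_N=\infty$.}

Section 2 constructs the eigenvectors. Section 3 defines the operator and proves the upper bound in (\ref{main1}), and Sec.~4 proves the lower bound. Section 5 proves the second result. In Sec.~6 we compare with the operator of [1] and with other earlier work.

\section{Eigenvectors built from Majorana zeros}

Let $V_N$ be the $N$-photon subspace, $P_N$ its projector and $d=N+1$ its dimension. It is the symmetric subspace of $(\mathbb C^2)^{\otimes N}$, with $|u^N\rangle=u^{\otimes N}$. Thus $V_{N+1}\subset V_N\otimes\mathbb C^2$, and with $e_1,e_2$ the standard basis of $\mathbb C^2$,
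\begin{equation}\label{emb}
|d-k,k\rangle=\sqrt{\frac{d-k}{d}}\,|N-k,k\rangle\otimes e_1+\sqrt{\frac kd}\,|N-k+1,k-1\rangle\otimes e_2 .
\end{equation}
A vector $q=\sum_kq_k|M-k,k\rangle$ of $V_M$ is represented by its Majorana polynomial [5]
\begin{equation}
p_q(z)=\sum_{k=0}^Mq_k\binom Mk^{1/2}z^k=(1+|z|^2)^{M/2}\langle u^M|q\rangle,\qquad u=\frac{(1,z^*)}{\sqrt{1+|z|^2}} .
\end{equation}
For $q\ne0$ it has $M$ zeros on the Riemann sphere, counted with multiplicity.

Take $N\ge1$ and a unit vector $w\in V_{N+1}$ whose $d$ zeros are distinct. Let $u_1,\dots,u_d$ be the corresponding Jones vectors, so that $\langle u_i^{N+1}|w\rangle=0$. No nonzero vector of $V_N$ has $d$ zeros, so the $|u_i^N\rangle$ form a basis of $V_N$. There is therefore a unique expansion
\begin{equation}\label{exp}
w=\sum_{i=1}^d|u_i^N\rangle\otimes c_i,\qquad c_i\in\mathbb C^2,
\end{equation}
and we define the weights $t_i=\|c_i\|^2$.

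The weights are unchanged by $SU(2)$ rotations of $w$. To compute $t_i$ we rotate so that $u_i=e_1$, which gives $w_0=0$ and $w_1\neq0$. Let $q\in V_N$ have the polynomial $p_w(z)/z$, that is $q_{k-1}=\sqrt{d/k}\,w_k$. It is orthogonal to $|u_l^N\rangle$ for $l\ne i$, and $\langle u_i^N|q\rangle=\sqrt d\,w_1$. Applying $\langle q|\otimes1$ to (\ref{exp}) and using (\ref{emb}), we find $\sqrt d\,w_1^*c_i=\eta e_1+e_2$, and so
\begin{equation}\label{ti}
t_i=\frac{1+|\eta|^2}{d\,|w_1|^2},\qquad \eta=\sum_{k=1}^{d-1}\sqrt{\frac{d-k}{k+1}}\;w_{k+1}^*w_k .
\end{equation}
In particular $t_i\ge1/d>0$.

Our eigenvectors are obtained by L\"owdin's symmetric orthogonalization [6] with these weights:
\begin{equation}\label{psi}
|\psi_i\rangle=\sqrt{t_i}\,\rho^{-1/2}|u_i^N\rangle,\qquad\rho=\sum_{i=1}^dt_i|u_i^N\rangle\langle u_i^N| .
\end{equation}
They are complete, since $\sum_i|\psi_i\rangle\langle\psi_i|=\rho^{-1/2}\rho\rho^{-1/2}=1$ on $V_N$. Their number equals the dimension, so they are also orthonormal:
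\begin{equation}\label{on}
\langle\psi_i|\psi_l\rangle=\sqrt{t_it_l}\,\langle u_i^N|\rho^{-1}|u_l^N\rangle=\delta_{il}.
\end{equation}

\section{Operator for the full polarization state}

We first express the error of an arbitrary polarization operator through two projectors on $\mathcal F\otimes\mathbb C^2$. We write $\tr$ for the partial trace over $\mathbb C^2$, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $P_N$ also for $P_N\otimes1$. The operators $\mathbf J=\frac12(a^\dagger,b^\dagger)\bs(a,b)^T$ act on $V_N$ as a spin $j=N/2$. Put $\mathbf X=2\mathbf J/d$. Since $\mathbf J\cdot\bs$ equals $j$ on $V_{N+1}$ and $-j-1$ on its complement in $V_N\otimes\mathbb C^2$, the projector onto $V_{N+1}$ is
\begin{equation}\label{Pi}
\Pi_N=\tfrac12\bigl(1+d^{-1}+\mathbf X\cdot\bs\bigr)P_N .
\end{equation}
The second projector is $\Lambda=\frac12(1+\nh\cdot\bs)$, which satisfies $\tr\Lambda=1$. Schur's lemma gives $\int du\,|u^{N+1}\rangle\langle u^{N+1}|=\Pi_N/(N+2)$, so that $1-\mathcal E_N=\Tr(\Pi_N\Lambda)/(N+2)$. As $\Tr P_N\Lambda=d$,
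\begin{equation}\label{kappa}
\mathcal E_N=\frac{1+\kappa_N}{N+2},\qquad
\kappa_N=d-\Tr\Pi_N\Lambda=\|\Lambda(P_N-\Pi_N)\|_2^2\ge0 .
\end{equation}
Thus $\kappa_N$ is the relative excess over the Massar--Popescu value. Always $\kappa_0=0$.

We now choose a vector $w$ for each $N\ge1$ and define, on $V_N$,
\begin{equation}\label{op}
\nh=\sum_{i=1}^d\mathbf n(u_i)|\psi_i\rangle\langle\psi_i|,\qquad
\hat Z=\sum_{i=1}^d\frac{\beta_i}{\alpha_i}|\psi_i\rangle\langle\psi_i| .
\end{equation}
On the vacuum $\nh$ is any fixed unit vector. We claim that
\begin{equation}\label{up}
\kappa_N\le\frac14\ln d+\frac1{4d}\sum_{i=1}^d\ln t_i .
\end{equation}

To prove this, work in $V_N\otimes\mathbb C^2$ and put $A=-\frac12\ln\rho\otimes1$. Let $\Lambda_\tau$ project onto the span of the $d$ independent vectors $e^{\tau A}(|u_i^N\rangle\otimes u_i)$. At $\tau=0$ these span the orthogonal complement of $w$ in $V_{N+1}$. At $\tau=1$ they are multiples of $|\psi_i\rangle\otimes u_i$. Hence
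\begin{equation}
\Lambda_0=\Pi_N-|w\rangle\langle w|,\qquad\Lambda_1=\Lambda P_N .
\end{equation}
If $C$ is the matrix with these vectors as columns, then $\Lambda_\tau=C(C^\dagger C)^{-1}C^\dagger$ and $\dot C=AC$. It follows that
\begin{equation}
\dot\Lambda_\tau=(1-\Lambda_\tau)A\Lambda_\tau+\Lambda_\tau A(1-\Lambda_\tau),\qquad
\|\dot\Lambda_\tau\|_2^2=\Tr A\dot\Lambda_\tau .
\end{equation}
Both $\Lambda_0$ and $\Lambda_1$ have rank $d$, and $\Lambda_0\le\Pi_N$. With the Cauchy--Schwarz inequality this gives
\begin{equation}
2\kappa_N\le2d-2\Tr\Lambda_0\Lambda_1=\|\Lambda_1-\Lambda_0\|_2^2
\le\int_0^1\|\dot\Lambda_\tau\|_2^2\,d\tau=\Tr A(\Lambda_1-\Lambda_0).
\end{equation}
The operator $A$ acts only on the first factor, where $\tr(\Lambda_1-\Pi_N)=-1/d$. Therefore
\begin{equation}
4\kappa_N\le\frac1d\ln\det\rho+\langle w|\ln\rho^{-1}\otimes1|w\rangle
\le\frac1d\ln\det\rho+\ln\langle w|\rho^{-1}\otimes1|w\rangle ,
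\end{equation}
by concavity of the logarithm. Equations (\ref{exp}) and (\ref{on}) give $\langle w|\rho^{-1}\otimes1|w\rangle=\sum_i\|c_i\|^2/t_i=d$. Hadamard's inequality gives $\det\rho\le\prod_it_i$. This proves (\ref{up}).

It remains to find $w$ with $\prod_it_i\le1$. We average over $w=g/\|g\|$, where $g_0,\dots,g_d$ are independent standard complex Gaussians. This distribution is rotation invariant, and the zeros are almost surely distinct. For a nonnegative function $\Phi$, the Kac--Rice formula [7] reads
\begin{equation}
\mathbb E\sum_{p_g(z)=0}\Phi(g,z)=\int\mathbb E\bigl[\,|p_g'(z)|^2\,\Phi(g,z)\bigm|p_g(z)=0\bigr]\,\frac{d^2z}{\pi(1+|z|^2)^{d}} .
\end{equation}
When $\Phi$ is invariant under joint rotations of $g$ and $z$, the measure on the right is uniform on the sphere. It can then be evaluated at $z=0$, where $p_g=g_0$ and $p_g'=\sqrt d\,g_1$:
\begin{equation}
\mathbb E\,\frac1d\sum_{p_g(z)=0}\Phi(g,z)=\mathbb E\bigl[\,|g_1|^2\,\Phi(g,0)\bigm|g_0=0\bigr]\equiv\mathbb E_*\Phi .
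\end{equation}
Under $\mathbb E_*$ the vector $(|w_1|^2,\dots,|w_d|^2)$ has the Dirichlet distribution with parameters $(2,1,\dots,1)$, and the phases of the $w_k$ are independent and uniform. Write $h_d=1+\frac12+\dots+\frac1d$. The Dirichlet moments give
\begin{align}
\mathbb E_*\ln|w_1|^{-2}&=h_d-1,\\
\mathbb E_*|\eta|^2&=\frac1{(d+1)(d+2)}\Bigl[\sum_{k=1}^{d-1}\frac{d-k}{k+1}+\frac{d-1}2\Bigr]\le\frac{h_d-1}{d+2},
\end{align}
where the sum in brackets equals $(d+1)(h_d-1)-(d-1)$. We take $\Phi=\ln(d\,t_i)\ge0$ and use (\ref{ti}) together with $\ln(1+|\eta|^2)\le|\eta|^2$. The result is
\begin{equation}\label{avg}
\mathbb E\,\frac1d\sum_i\ln t_i\le(h_d-1-\ln d)+\frac{h_d-1}{d+2}<0\qquad(d\ge2).
\end{equation}
Indeed, the first term decreases with $d$ and is at most $\frac12-\ln2<-0.19$. The second is less than $0.19$, by inspection for $d\le5$ and then by induction, since $1/d<0.19$ for $d\ge6$.

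So the vectors $w$ with $\prod_it_i\le1$ form a set of positive measure, and each of them gives $\kappa_N\le\frac14\ln d$. This proves the upper bound in (\ref{main1}). By (\ref{up}) and (\ref{avg}), a randomly chosen $w$ satisfies the same bound on average.

\section{Lower bound for all number-conserving operators}

Now let $\nh$ be any polarization operator which leaves $V_N$ invariant, and put $\mathbf D=\mathbf X-\nh$ on $V_N$. We have $\mathbf X^2=1-d^{-2}$, while (\ref{Pi}) and (\ref{kappa}) give $\Tr\mathbf X\cdot\nh=d-1-2\kappa_N$. Hence
\begin{equation}\label{D2}
\Tr\mathbf D^2=2-d^{-1}+4\kappa_N .
\end{equation}
For $d\le5$ the lower bound in (\ref{main1}) follows from $\kappa_N\ge0$. For $d\ge6$ it suffices to show that $\Tr\mathbf D^2\ge\ln d-2$.

Let $d\mathbf e$ be the uniform probability measure on unit vectors and let $x_+=\max(x,0)$. Define
\begin{equation}
G_{\mathbf D}(\lambda)=\int d\mathbf e\,\Tr(\mathbf e\cdot\mathbf D-\lambda)_+ .
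\end{equation}
By the symmetry $\mathbf e\to-\mathbf e$, every Hermitian triple satisfies
\begin{equation}\label{layer}
\Tr\mathbf D^2=3\int d\mathbf e\,\Tr(\mathbf e\cdot\mathbf D)^2=12\int_0^\infty G_{\mathbf D}(\lambda)\,d\lambda .
\end{equation}
We bound $G_{\mathbf D}$ by coupling $V_N$ to a fictitious spin $\mathbf S$ of size $s=k/2$, where $1\le k\le\sqrt d$ and hence $s\le j$. Each value of $k$ will control $\lambda$ near $1/k$.

Since the components of $\nh$ commute, $\nh\cdot\mathbf S$ has the eigenvalues $m=-s,\dots,s$, each with multiplicity $d$. By addition of angular momenta, $\mathbf X\cdot\mathbf S$ has on total spin $j+m$ the eigenvalue
\begin{equation}
m-\frac{s(s+1)-m^2}{d},\qquad\text{with multiplicity }d+2m .
\end{equation}
So at least $(s-m+1)d+r_m$ of its eigenvalues are $\ge m-s(s+1)/d$, where
\begin{equation}
r_m=\sum_{m'=m}^s2m'=(s+m)(s-m+1)\le\tfrac14(k+1)^2\le d .
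\end{equation}
List the eigenvalues $\mu_l$ of each operator in decreasing order. For $m=-s+1,\dots,s$ consider the $r_m$ positions $l$ immediately after position $(s-m+1)d$. At these positions $\mu_l(\nh\cdot\mathbf S)=m-1$, so
\begin{equation}\label{gap}
\mu_l(\mathbf X\cdot\mathbf S)-\mu_l(\nh\cdot\mathbf S)\ge1-\frac{s(s+1)}d .
\end{equation}
Different $m$ give disjoint sets of positions, and their total number is $r=\sum_mr_m=\frac23s(s+1)(2s+1)$.

Lidskii's theorem [8] states that for Hermitian $Y,Y'$ the sum of $\mu_l(Y)-\mu_l(Y')$ over any $r$ positions is at most the sum of the $r$ largest eigenvalues of $Y-Y'$. By (\ref{gap}) there is thus a projector $Q$ of rank $r$ with
\begin{equation}\label{lid}
\Tr Q\bigl(\mathbf D\cdot\mathbf S-(s+1)\lambda\bigr)\ge r\Bigl[1-\frac{s(s+1)}d-(s+1)\lambda\Bigr].
\end{equation}
To remove the fictitious spin we use its coherent states $|\mathbf e\rangle$, as in Lieb's classical-limit inequality [9]. They satisfy
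\begin{equation}
1=(2s+1)\int d\mathbf e\,|\mathbf e\rangle\langle\mathbf e|,\qquad
\mathbf S=(s+1)(2s+1)\int d\mathbf e\;\mathbf e\,|\mathbf e\rangle\langle\mathbf e| .
\end{equation}
The operator $Q_{\mathbf e}=\langle\mathbf e|Q|\mathbf e\rangle$ on $V_N$ lies between $0$ and $1$. The left side of (\ref{lid}) is therefore
\begin{equation}
(s+1)(2s+1)\int d\mathbf e\,\Tr Q_{\mathbf e}(\mathbf e\cdot\mathbf D-\lambda)\le(s+1)(2s+1)\,G_{\mathbf D}(\lambda).
\end{equation}
With $s=k/2$ we obtain
\begin{equation}\label{G}
G_{\mathbf D}(\lambda)\ge\frac k3\Bigl[1-\frac{k(k+2)}{4d}-\frac{k+2}2\,\lambda\Bigr].
\end{equation}

Let $K=\lfloor\sqrt{2d/3}\rfloor\ge2$. For $k=1,\dots,K$ we use (\ref{G}) on the interval $\frac1{k+2}\le\lambda\le\frac1{k+1}$, and we use it again with $k=K$ on $0\le\lambda\le\frac1{K+2}$. Then (\ref{layer}) gives
\begin{equation}\label{sum}
\Tr\mathbf D^2\ge\sum_{k=1}^K\Bigl[\frac{k(2k+1)}{(k+1)^2(k+2)}-\frac{k^2}{(k+1)d}\Bigr]+\frac{3K}{K+2}-\frac{K^2}d .
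\end{equation}
The first fraction equals $\frac6{k+2}-\frac4{k+1}+\frac1{(k+1)^2}$, and $k^2/(k+1)\le k-\frac12$. Also $h_{K+1}\ge\ln(K+1)+\gamma$, with $\gamma$ Euler's constant. The right side of (\ref{sum}) is thus at least
\begin{equation}\label{fin}
2h_{K+1}+\sum_{l=1}^{K+1}\frac1{l^2}-3-\frac{3K^2}{2d}
\ge\ln\frac{2d}3+2\gamma+\frac{49}{36}-4>\ln d-2 .
\end{equation}
This completes the proof of (\ref{main1}).

The same estimates give an uncertainty relation for bases. For an orthonormal basis $\{\phi_i\}$ of $V_N$ let
\begin{equation}
\mathcal B_1=\frac1d\sum_i\Bigl(1-\frac{|\langle\phi_i|\mathbf J|\phi_i\rangle|^2}{j^2}\Bigr).
\end{equation}
This is the quantumness of a basis introduced in [10]; the mean total variance of $\mathbf J$ in the basis is $j+j^2\mathcal B_1$. We show that
\begin{equation}\label{B1}
\min\mathcal B_1=\frac{\ln N+O(\ln\ln N)}N\qquad(N\to\infty).
\end{equation}
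Put $\mathbf x_i=\langle\phi_i|\mathbf X|\phi_i\rangle$, $\hat{\mathbf x}=\sum_i\mathbf x_i|\phi_i\rangle\langle\phi_i|$ and
\begin{equation}\label{Sig}
\Sigma=\Tr(\mathbf X-\hat{\mathbf x})^2=d-d^{-1}-\sum_i|\mathbf x_i|^2=\frac{2N+N^2\mathcal B_1}d .
\end{equation}
Among triples diagonal in this basis, $\hat{\mathbf x}$ is the closest to $\mathbf X$. By (\ref{D2}), the basis of Sec.~3 therefore has $\Sigma\le\ln d+2$.

For an arbitrary basis define $\nh$ by normalizing each $\mathbf x_i$, with any unit vector if $\mathbf x_i=0$. The function $Y\mapsto\Tr Y_+$ is subadditive and $\int d\mathbf e\,(\mathbf e\cdot\mathbf v)_+=|\mathbf v|/4$. Since $|\mathbf x_i|\le1$,
\begin{equation}
G_{\mathbf D}(\lambda)-G_{\mathbf X-\hat{\mathbf x}}(\lambda)\le\tfrac14\sum_i(1-|\mathbf x_i|)\le\tfrac14(\Sigma+1).
\end{equation}
Integrate over $0\le\lambda\le1/(M+1)$ with $M=\lceil\ln d\rceil$, which is at most $K$ for large $d$. This omits from (\ref{sum}) the terms with $k<M$. Each is at most $2/(k+1)$, so together they are at most $2\ln M$. From (\ref{layer}) and (\ref{fin}),
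\begin{equation}
\Sigma\ge\ln d-2-2\ln M-\frac{3(\Sigma+1)}{M+1}.
\end{equation}
Hence either $\Sigma>\ln d$ or $\Sigma\ge\ln d-2\ln M-5$. With (\ref{Sig}) this proves (\ref{B1}).

\section{Operators which change the photon number}

We first show that every polarization operator has $\sum_N\kappa_N=\infty$. Put $\Pi=\sum_N\Pi_N$, $\Delta=\Pi-\Lambda$ and $B=(1-\Pi)\Lambda$. With $\hat N$ the photon number, (\ref{Pi}) and (\ref{kappa}) give
\begin{equation}\label{Del}
\Delta^2=\Delta+B+B^\dagger,\qquad\tr\Delta=(\hat N+1)^{-1},\qquad\|B\|_2^2=\sum_N\kappa_N .
\end{equation}
Suppose that the last sum is finite. Then $\tr\Delta^2$ is compact. In terms of the four entries $\Delta_{\mu\nu}$ of $\Delta$, which are operators on $\mathcal F$, we have $\tr\Delta^2=\sum_{\mu,\nu}(\Delta_{\mu\nu})^\dagger\Delta_{\mu\nu}$. So each entry is compact, and so is $\Delta$.

The eigenvalues $x_l$ of $\Delta$ therefore tend to zero. By (\ref{Del}) they satisfy $\sum_lx_l^2(1-x_l)^2<\infty$, and hence $\Tr\Delta^2<\infty$. But (\ref{Del}) also gives
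\begin{equation}
\Tr P_N\Delta^2=1+2\kappa_N\ge1\qquad\text{for every }N,
\end{equation}
which is a contradiction. Thus (\ref{main2}) is impossible when $\sum_N\epsilon_N$ converges.

Now suppose that $\sum_N\epsilon_N$ diverges. We let a thin subspace of $\mathcal F$ do the work of the auxiliary modes. Divide the photon numbers into finite consecutive intervals $I_1,I_2,\dots$, on each of which the $\epsilon_N$ sum to at least $8$. For $N\in I_l$ put $p_N=\epsilon_N/\sum_{N'\in I_l}\epsilon_{N'}\le\epsilon_N/8$, and define
\begin{equation}
|v_l\rangle=\sum_{N\in I_l}\sqrt{p_N}\,|N,0\rangle,\qquad R=\sum_l|v_l\rangle\langle v_l| .
\end{equation}
The projector $R$ has infinite rank, and $\Tr RP_N=p_N$ on $\mathcal F$.

Choose a Jones vector $u(\mathbf n)$ measurably for each point of the sphere. Define an isometry $W$ from $\mathcal F$ into $\mathcal K=\bigoplus_NL^2(S^2)$ by
\begin{equation}
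(W\psi)_N(\mathbf n)=\sqrt{N+1}\,\langle u(\mathbf n)^N|\psi\rangle .
\end{equation}
The spaces $R\mathcal F$ and $\mathcal K\ominus W(1-R)\mathcal F$ both have countably infinite dimension. So there is a unitary $U:\mathcal F\to\mathcal K$ which agrees with $W$ on $(1-R)\mathcal F$. Let $\hat{\mathbf m}$ be multiplication by $\mathbf n$ on $\mathcal K$, and set
\begin{equation}\label{op2}
\nh=U^\dagger\hat{\mathbf m}\,U .
\end{equation}
This is a polarization operator on $\mathcal F$.

Put $\Lambda'=\frac12(1+\hat{\mathbf m}\cdot\bs)$. For $\phi\in V_N\otimes\mathbb C^2$, the function $\Lambda'(W\otimes1)\phi$ has the value $\sqrt d\,\langle u^{N+1}|\phi\rangle\,u$ at $u=u(\mathbf n)$. It vanishes when $\Pi_N\phi=0$. Using $U-W=(U-W)R$ and $\|U-W\|\le2$, we get
\begin{equation}
\kappa_N=\bigl\|\Lambda'\bigl((U-W)R\otimes1\bigr)(P_N-\Pi_N)\bigr\|_2^2\le4\|RP_N\otimes1\|_2^2=8p_N\le\epsilon_N .
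\end{equation}
This proves (\ref{main2}).

Where $\epsilon_N=0$ we have $UP_N=WP_N$. The outcome then has the probability density $(N+1)|\langle u(\mathbf n)^N|\psi\rangle|^2$ in every state $\psi\in V_N$. One operator can thus be exactly optimal for all $N$ outside any prescribed infinite set, however sparse. No operator is exactly optimal for all but finitely many $N$.

\section{Comparison with the Fan--Liu operator and other work}

The operator $e^{i\hat\Theta}$ of [1] has the eigenvalue $e^{i\theta}=\xi/|\xi|$ on the vector
\begin{equation}
|\xi\rangle=\exp\bigl(-\tfrac12|\xi|^2+\xi a^\dagger+\xi^*b^\dagger-a^\dagger b^\dagger\bigr)|0,0\rangle .
\end{equation}
We have dropped the plane-wave factor, which only contributes a phase on each $V_N$. The antiunitary map which exchanges $|m,n\rangle$ and $|n,m\rangle$ fixes $|\xi\rangle$. It sends $(\alpha,\beta)$ to $(\beta^*,\alpha^*)$, which reverses $n_3$ and keeps $n_1,n_2$. The two polarizations therefore give the same distribution of $\xi$. Whatever is inferred from $\xi$, the term containing $n_3(u)$ drops out of (\ref{err}), and
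\begin{equation}\label{FL}
\mathcal E_N\ge\frac12-\frac12\int du\,\sqrt{1-n_3(u)^2}=\frac12-\frac\pi8>0.1\qquad\text{for all }N .
\end{equation}
The same bound holds for the operator of [2], whose eigenvectors $\sum_ke^{ik\varphi}|N-k,k\rangle$ are fixed by this map up to a phase.

For one photon the distribution of [1] is $P(\theta)=|\alpha e^{-i\theta}+\beta e^{i\theta}|^2/2\pi$. It is uniform for both circular polarizations, so it records the orientation and shape of the polarization ellipse but not its handedness. The operator (\ref{op2}) with $\epsilon_1=0$ instead gives $\langle\nh\rangle=\mathbf n(u)/3$, which fixes $\beta/\alpha$ completely.

The value $1/(N+2)$ is attained by the finite generalized measurements of [4], and is approached by measuring the copies one at a time [11]. For photons in a single spatial mode both methods need further modes. Equation (\ref{main1}) raises the lower bound of [3] by the unbounded factor $\frac14\ln N$ for von Neumann measurements on $V_N$, and shows that this factor is exact.

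The most classical orthonormal basis was sought by Rudzi\'nski, Burchardt and \.Zyczkowski [10], analytically for $N=2$ and numerically up to $N=6$. Equation (\ref{B1}) gives its quantumness for large $N$. For $w\propto|3,0\rangle-|0,3\rangle$, Eq.~(\ref{psi}) reproduces their optimal $N=2$ basis.

A logarithm was already known for bases generated by lattice translations. Orthogonalized coherent states of a Landau level have $r^{-2}$ tails [12], as do suitable Wannier functions of Chern bands [13], so their second moments diverge logarithmically. Nitzan and Olsen [14] proved a bound of sharp logarithmic order for finite Gabor bases. Without translation symmetry, the results known to us say whether a well-localized basis exists [15], or keep the spin matrices away from commuting ones in operator norm [16]. To our knowledge neither the logarithmic lower bound for arbitrary bases nor its exact coefficient has been obtained before.

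Several of our tools come from this literature. For $s=\frac12$, the eigenvalue count of Sec.~4 is the index argument of Choi and of Hastings and Loring [16]; the logarithm comes from using all spins up to order $\sqrt N$. Zeros of random polynomials were used as well-spread points on the sphere by Armentano, Beltr\'an and Shub [17]. Section 5 combines Naimark's dilation with the idea of spreading a defect thinly over many vectors, which underlies Bourgain's basis of $L^2(\mathbb R)$ [18]. Similar divergence conditions occur in the theory of diagonals of operators [19].

To conclude, the ratio of the two circular amplitudes can be represented by an operator on the two polarization modes alone. If the photon number is conserved, the least error is $(\frac14\ln N+O(1))/N$, and the operator (\ref{op}) reaches it. If it is not conserved, the only restriction on the bounds (\ref{main2}) is that $\sum_N\epsilon_N$ diverge. We have not found the exact additive constant in (\ref{main1}), a closed formula for $w$ at every $N$, or an optical realization.

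\bigskip
\noindent{\bf References}

\begin{itemize}
\item[1.] H.-Y. Fan and Q.-Y. Liu, Operator for describing polarization states of a photon, arXiv preprint (January 1999).
\item[2.] A. Luis and L. L. S\'anchez-Soto, Phys. Rev. A 48 (1993) 4702.
\item[3.] S. Massar and S. Popescu, Phys. Rev. Lett. 74 (1995) 1259.
\item[4.] R. Derka, V. Bu\v zek and A. K. Ekert, Phys. Rev. Lett. 80 (1998) 1571; J. I. Latorre, P. Pascual and R. Tarrach, Phys. Rev. Lett. 81 (1998) 1351; A. Hayashi, T. Hashimoto and M. Horibe, arXiv:quant-ph/0410207.
\item[5.] E. Majorana, Nuovo Cimento 9 (1932) 43.
\item[6.] P.-O. L\"owdin, J. Chem. Phys. 18 (1950) 365.
\item[7.] J.-M. Aza\"is and M. Wschebor, Level Sets and Extrema of Random Processes and Fields, Wiley, 2009, Ch.~6.
\item[8.] R. Bhatia, Matrix Analysis, Springer, 1997, Sec.~III.4.
\item[9.] E. H. Lieb, Commun. Math. Phys. 31 (1973) 327.
\item[10.] M. Rudzi\'nski, A. Burchardt and K. \.Zyczkowski, Quantum 8 (2024) 1234, arXiv:2306.00532.
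\item[11.] E. Bagan, A. Monras and R. Mu\~noz-Tapia, arXiv:quant-ph/0412027.
\item[12.] E. I. Rashba, L. E. Zhukov and A. L. Efros, Phys. Rev. B 55 (1997) 5306; see also D. J. Thouless, J. Phys. C 17 (1984) L325.
\item[13.] T. M. Gunawardana, A. M. Turner and R. Barnett, Phys. Rev. Res. 6 (2024) 023046; Q. Li, J. Dong, P. J. Ledwith and E. Khalaf, arXiv:2407.02561.
\item[14.] S. Nitzan and J.-F. Olsen, Math. Ann. 373 (2019) 643.
\item[15.] G. Marcelli, M. Moscolari and G. Panati, Ann. Henri Poincar\'e 24 (2023) 895; J. Lu and K. D. Stubbs, Ann. Henri Poincar\'e 25 (2024) 3911; A. Bols, arXiv:2610.08278.
\item[16.] M.-D. Choi, Proc. Amer. Math. Soc. 102 (1988) 529; M. B. Hastings and T. A. Loring, J. Math. Phys. 51 (2010) 015214.
\item[17.] D. Armentano, C. Beltr\'an and M. Shub, Trans. Amer. Math. Soc. 363 (2011) 2955.
\item[18.] J. Bourgain, J. Funct. Anal. 79 (1988) 136.
\item[19.] V. M\"uller and Yu. Tomilov, Trans. Amer. Math. Soc. 372 (2019) 3565.
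\end{itemize}

\end{document}
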